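\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\tH}{\widetilde{H}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\DHk}{\mathcal{D}\widetilde{\mathcal{H}}_k}
\newcommand{\DTk}{\mathcal{D}\widetilde{\mathcal{T}}_k}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ceq}{\coloneqq}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}

\begin{document}

\title[Double Eisenstein series of level 4]{Double Eisenstein series of level 4\\ and an elliptic function modulo 2}
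\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Kina's theorem, which determines the dimension of the space of double Eisenstein series of level $4$ and the modular forms in that space. A three-term recurrence modulo $2$ for the Taylor coefficients of an elliptic function takes the place of the Rankin--Selberg method and the computation of twisted periods.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Gangl, Kaneko and Zagier \cite{GKZ} showed that cusp forms give rise to linear relations among double zeta values, and introduced double Eisenstein series, which have these values as constant terms. Kaneko and Tasaka \cite{KT} developed the corresponding theory in level $2$. In level $4$, Kaneko and Tsumura \cite{KTsu} studied the numbers which, with a power of $2\pi i$ inserted, are
\[
\tT(r,s)\ceq\frac{4}{(2\pi i)^{r+s}}\sum_{n_2=2}^{\infty}\sum_{n_1=1}^{n_2-1}\frac{\chi(n_1)\chi(n_2-n_1)}{n_1^rn_2^s}\qquad(r,s\ge1).
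\]
Here $\chi$ is the non-trivial character modulo $4$; the trivial one will be written $\chi_0$. They conjectured that for even $k$ the $k-1$ generators of $\DTk\ceq\langle\tT(r,s)\mid r+s=k\rangle_\QQ$ satisfy exactly $[(k-2)/4]$ independent relations. Kina \cite{Kina} proved that there are at least this many, by means of the following series.

\begin{definition}
Let $\tau$ be in the upper half-plane. Order the points $\omega=4m\tau+n$ $(m,n\in\ZZ)$ by the lexicographic order $\prec$ on $(m,n)$, and put
\begin{align*}
\tH_r&\ceq\frac{2}{(2\pi i)^r}\sum_{0\prec\omega}\frac{\chi(n)}{\omega^r}\quad(r\ge3),
\qquad
\tG_k\ceq\frac{1}{(2\pi i)^k}\sum_{0\prec\omega}\frac{\chi_0(n)}{\omega^k}\quad(k\ge4\text{ even}),\\
\tH_{r,s}&\ceq\frac{4}{(2\pi i)^{r+s}}\sum_{0\prec\omega_1\prec\omega_2}\frac{\chi(n_1)\chi(n_2-n_1)}{\omega_1^r\omega_2^s}\quad(r\ge2,\ s\ge3).
\end{align*}
For the remaining positive indices, $\tH_r$ and $\tH_{r,s}$ are defined by their Fourier expansions (Section~\ref{sec:fourier}).
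\end{definition}

The two theorems below were conjectured by Tasaka and proved in \cite{Kina}.

\begin{thm}[Kina]\label{thm:shuffle}
For $r,s\ge1$,
\begin{equation}\label{eq:shuffle}
\tH_r\tH_s=\sum_{p=1}^{r+s-1}\left(\binom{p-1}{r-1}+\binom{p-1}{s-1}\right)\tH_{r+s-p,p}.
\end{equation}
For even $k\ge4$,
\begin{equation}\label{eq:eisen}
2(k-1)\tG_k=\sum_{\substack{0<p<k\\p\text{ odd}}}\tH_p\tH_{k-p}
=\sum_{p=1}^{k-1}2^{k-1-p}\tH_{p,k-p}+\tH_{k-1,1}.
\end{equation}
\end{thm}

Put $\DHk\ceq\langle\tH_{r,s}\mid r+s=k\rangle_\QQ$. We write $M\DHk$ (resp.\ $S\DHk$) for the space of those elements of $\DHk$ that are modular forms (resp.\ cusp forms) of weight $k$ on $\Gamma_0(4)$ with rational Fourier coefficients.

\begin{thm}[Kina]\label{thm:dim}
For every $k\ge2$ we have $\dim_\QQ\DHk=k-1$. For even $k\ge4$, the forms
\begin{equation}\label{eq:basis}
\tG_k,\qquad \tH_r\tH_{k-r}\quad(3\le r\le k/2,\ r\text{ odd})
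\end{equation}
are a basis of $M\DHk$. Moreover $M\DHk=\QQ\tG_k\oplus S\DHk$, and
\begin{equation}\label{eq:dimS}
\dim_\QQ S\DHk=\left[\frac{k-2}{4}\right]=\dim S_k(\Gamma_0(4))-\dim S_k(\Gamma_0(2)).
\end{equation}
\end{thm}

\begin{cor}[Kina]\label{cor:T}
For even $k\ge2$ we have $\dim_\QQ\DTk\le k-1-[(k-2)/4]$.
\end{cor}

The purpose of this paper is to prove these statements in a simpler way. The main difficulty is the linear independence of the products $\tH_r\tH_{k-r}$. The proof in \cite[Section 5]{Kina}, which is the only earlier one we know, follows Fukuhara and Yang \cite{FY} among others. It passes to twisted periods through the Rankin--Selberg method and the theory of newforms, represents the periods by Poincar\'e series, evaluates the periods of those series, and finally finds the $2$-adic valuation of a determinant involving Bernoulli numbers.

We use none of these tools. For odd $r$, the $\tH_r$ are the Taylor coefficients of a single elliptic function. After normalization they become polynomials $c_j\in\ZZ[t]$ in a non-constant function $t=t(\tau)$, and the differential equation of the elliptic function gives
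\[
c_0=c_1=1,\qquad c_{j+2}\equiv t\,c_{j+1}+c_j\pmod 2 .
\]
The independence can be read off from the solution of this recurrence. The same elliptic function yields \eqref{eq:eisen} by Liouville's theorem, so the computations with Bernoulli numbers and Euler polynomials in \cite[Sections 2 and 3.2]{Kina} are not needed either.

The work closest in method is that of Bachmann and van Ittersum \cite{BI}. They prove that products of two Eisenstein series span the modular forms of level $1$ by reducing the normalized Laurent coefficients of $\wp$ modulo $2$, and they ask for elementary proofs in higher level. Their congruence comes from the Hecke operator $T_2$, whereas ours comes directly from the differential equation. The interpretation of Lambert series as Taylor coefficients of elliptic functions goes back to Jacobi; see Milne \cite{Milne}. Congruences for such coefficients are also classical, as we recall after Lemma~\ref{lem:mod2}. From \cite{KT} and \cite{Kina} we keep the idea of locating the modular forms in $\DHk$ through the imaginary parts of Fourier coefficients. No result of these papers is assumed.

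In Section~\ref{sec:fourier} we write the Fourier expansions as generating series, and in Section~\ref{sec:shuffle} we prove Theorem~\ref{thm:shuffle}. Section~\ref{sec:im} treats the imaginary parts. The independence of the products and Theorem~\ref{thm:dim} are proved in Section~\ref{sec:dim}, and Corollary~\ref{cor:T} in Section~\ref{sec:rel}.

\section{The Fourier expansions as generating series}\label{sec:fourier}

Put $q=e^{2\pi i\tau}$, $\ell_n=q^n/(1-q^n)$, $X=2ix/\pi$ and $Y=2iy/\pi$. We use the following power series in $x$ and $y$:
\begin{align*}
a(x)&\ceq\frac1\pi\sum_{r\ge1}L(\chi,r)X^{r-1},&
g(x)&\ceq\sum_{n>0}\chi(n)e^{nx}\ell_n,\\
b(x)&\ceq\frac i\pi\sum_{r\ge2}L(\chi_0,r)X^{r-1},&
h(x)&\ceq\sum_{n>0}\chi_0(n)e^{nx}\ell_n,\\
Z_0(x,y)&\ceq-\sum_{r,s\ge1}(-4)^{r+s-2}\,\tT(r,s)\,x^{r-1}(x+y)^{s-1},&
D(x,y)&\ceq\sideset{}{'}\sum_{u\ge v>0}\chi(u)\chi(v)e^{ux+vy}\ell_u\ell_v.
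\end{align*}
The prime means that the terms with $u=v$ are halved.

\begin{definition}
For all $r,s\ge1$, define $\tH_r$ and $\tH_{r,s}$ by
\[
A(x)=i\sum_{r\ge1}\tH_r\,(-4x)^{r-1},\qquad
Z(x,y)=-\sum_{r,s\ge1}(-4)^{r+s-2}\,\tH_{r,s}\,x^{r-1}(x+y)^{s-1},
\]
where
\begin{align}
A(x)&\ceq a(x)+g(x),\label{eq:A}\\
Z(x,y)&\ceq Z_0(x,y)+\bigl(b(x)-b(y)\bigr)h(x+y)+g(x)a(y)+D(x,y).\label{eq:Z}
\end{align}
\end{definition}

In particular, $\tH_{r,s}$ has constant term $\tT(r,s)$.

\begin{prop}\label{prop:fourier}
This definition agrees with the lattice sums of Section 1 for the indices allowed there.
\end{prop}

\begin{proof}
We follow the standard computation of \cite{GKZ}. Sums over $n\in\ZZ$ are taken symmetrically. For $\operatorname{Im}z>0$, the partial fraction expansion of the cotangent gives
\[
\sum_{n\equiv c\bmod 4}\frac1{z+n}=-\frac{\pi i}{2}\Bigl(\frac12+\sum_{l>0}i^{cl}e^{\pi ilz/2}\Bigr).
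\]
Hence, for $m>0$ and $\zeta=e^xq^m$,
\begin{equation}\label{eq:lip}
\frac1\pi\sum_{n\in\ZZ}\frac{\varepsilon(n)}{4m\tau+n-X}=
\begin{cases}
\sum_{l>0}\chi(l)\zeta^l&\text{if }\varepsilon(n)=\chi(n),\\[2pt]
i\sum_{l>0}\chi_0(l)\zeta^l&\text{if }\varepsilon(n)=\chi(n-1),\\[2pt]
-i\bigl(\frac12+\sum_{l>0}\chi(l+1)\zeta^l\bigr)&\text{if }\varepsilon(n)=\chi_0(n).
\end{cases}
\end{equation}
We have to compare $A$ and $Z$ with
\[
\frac1\pi\sum_{0\prec\omega}\frac{\chi(n)}{\omega-X}
\qquad\text{and}\qquad
\frac1{\pi^2}\sum_{0\prec\omega_1\prec\omega_2}\frac{\chi(n_1)\chi(n_2-n_1)}{(\omega_1-X)(\omega_2-X-Y)}.
\]
These sums are read coefficientwise, and only at $X^{r-1}$ with $r\ge3$ and at $X^{r-1}(X+Y)^{s-1}$ with $r\ge2$, $s\ge3$, respectively. In the first sum, $m=0$ gives $a(x)$ and $m>0$ gives $g(x)$. In the second we use
\[
\chi(n_1)\chi(n_2-n_1)=\chi_0(n_1)\chi(n_2-1)=\chi_0(n_2-n_1)\chi(n_2-1)
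\]
together with \eqref{eq:lip}. The range $m_1=m_2=0$ gives $Z_0(x,y)$, and the range $0=m_1<m_2$ gives $b(x)h(x+y)$. The range $0<m_1<m_2$ gives
\[
\sum_{0<m_1<m_2}\Bigl(\frac12+\sum_{l>0}\chi(l+1)e^{lx}q^{lm_1}\Bigr)\sum_{v>0}\chi_0(v)e^{v(x+y)}q^{vm_2}.
\]
This equals $D(x,y)$: for $u=l+v$ we have $\chi(l+1)\chi_0(v)=\chi(u)\chi(v)$ and $lm_1+vm_2=um_1+v(m_2-m_1)$. Finally, for $0<m_1=m_2$ put $d=n_2-n_1$, so that
\[
\frac1{(\omega_1-X)(\omega_2-X-Y)}=\frac1{d-Y}\left(\frac1{\omega_1-X}-\frac1{\omega_2-X-Y}\right).
\]
The coefficients under consideration involve only the powers $d^{-j}$ with $j\ge2$. Summing over $n_1$, then over $d$ and $m_1$, we get $g(x)a(y)-b(y)h(x+y)$.
\end{proof}

\begin{remark}
Our definition is that of \cite{Kina} for all indices. The five terms of the expansion in \cite[Proposition 2.1]{Kina}, which serves there as the definition, have the generating series $Z_0$, $b(x)h(x+y)$, $D$, $-b(y)h(x+y)$ and $g(x)a(y)$, in this order. The arbitrary value given there to $L(\chi_0,1)$ adds a constant to $b$, which cancels in \eqref{eq:Z}. The substitution $u=l+v$ is taken from \cite[Lemma 3.3]{Kina}, part of an argument that Kina credits to unpublished notes of Kaneko.
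\end{remark}

\section{Proof of Theorem \ref{thm:shuffle}}\label{sec:shuffle}

\subsection{Proof of the shuffle relation}
By comparison of coefficients, \eqref{eq:shuffle} is equivalent to
\begin{equation}\label{eq:ZZ}
Z(x,y)+Z(y,x)=A(x)A(y).
\end{equation}
Multiply the identity
\[
\frac1{(u-X)(u+v-X-Y)}+\frac1{(v-Y)(u+v-X-Y)}=\frac1{(u-X)(v-Y)}
\]
by $\pi^{-2}\chi(u)\chi(v)\rho^{u+v}$ with $0<\rho<1$, sum over $u,v>0$, and let $\rho\to1$ in each coefficient. By Abel's theorem, $Z_0(x,y)+Z_0(y,x)=a(x)a(y)$. The second term of \eqref{eq:Z} is antisymmetric, and $D(x,y)+D(y,x)=g(x)g(y)$. So the left side of \eqref{eq:ZZ} is $(a(x)+g(x))(a(y)+g(y))$, as required. \qed

\subsection{Proof of the formulas for \texorpdfstring{$\tG_k$}{G}}
Put $E(x)\ceq2(A(x)+A(-x))$. The partial fraction expansion of the secant says that $2(a(x)+a(-x))=\sech x$. Also $\sech z=2\sum_{n>0}\chi(n)e^{nz}$ for $\operatorname{Re}z<0$. Therefore
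\begin{equation}\label{eq:E}
E(x)=4i\sum_{r\text{ odd}}\tH_r\,(4x)^{r-1}
=\sech x+4\sum_{n>0}\chi(n)\cosh(nx)\,\ell_n
=\sum_{m\in\ZZ}\sech(x+2\pi im\tau).
\end{equation}
The last series continues $E$ meromorphically to the whole plane. Up to scaling it is Jacobi's function $\operatorname{dc}$, and we need two of its classical properties. Primes on functions denote derivatives in $x$.

\begin{lem}\label{lem:ode}
Let $\wp$ be the Weierstrass function of $\Lambda=\pi i\ZZ+2\pi i\tau\ZZ$. There are $\kappa_1,\kappa_2$, depending only on $\tau$, such that
\[
E(x)^2=\kappa_1-\wp(x-\pi i/2),\qquad E''=\kappa_2E-2E^3.
\]
\end{lem}

\begin{proof}
By the last expression in \eqref{eq:E}, $E$ is even, $E(x+\pi i)=-E(x)$, $E(x+2\pi i\tau)=E(x)$, and the poles of $E$ are the points of $\pi i/2+\Lambda$. It follows that $E(\pi i/2+z)$ is odd in $z$, so that $E(\pi i/2+z)=-i/z+O(z)$. Thus $E(x)^2+\wp(x-\pi i/2)$ is entire and $\Lambda$-periodic, hence constant. In $E''+2E^3$, which is also odd in $z$, the terms in $z^{-3}$ cancel. So $E''+2E^3-\kappa_2E$ is entire for a suitable $\kappa_2$. This function is bounded and changes sign under $x\mapsto x+\pi i$, so it is zero.
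\end{proof}

Let $k\ge4$ be even. The set $\pi i/2+\Lambda$ consists of the points $\frac{\pi i}{2}(4m\tau+n)$ with $n$ odd. Hence the coefficient of $x^{k-2}$ in $\wp(x-\pi i/2)$ is
\[
(k-1)\sum_{z\in\pi i/2+\Lambda}z^{-k}=4^k\cdot2(k-1)\tG_k.
\]
By \eqref{eq:E}, the same coefficient in $-E^2$ is $4^k\sum_{p\text{ odd}}\tH_p\tH_{k-p}$. This proves the first equality in \eqref{eq:eisen}. Next put $y=x$ and $y=-x$ in \eqref{eq:ZZ}. Since $k-2$ is even, we find that
\[
Z(x,x)+Z(x,-x)\qquad\text{and}\qquad\tfrac12A(x)\bigl(A(x)+A(-x)\bigr)
\]
have the same coefficient of $x^{k-2}$. After division by $-4^{k-2}$, this is the second equality. \qed

\section{The imaginary parts}\label{sec:im}

Let $k\ge2$ and $w=k-2$, and let $V$ be the space of homogeneous polynomials of degree $w$ in $\QQ[x,y]$. A linear form $\lambda\in V^*$ is applied to a power series in $x,y$ by taking the part of degree $w$ and extending scalars. The polynomials $x^{r-1}(x+y)^{s-1}$ with $r+s=k$ are a basis of $V$, so
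\begin{equation}\label{eq:map}
V^*\longrightarrow\DHk,\qquad\lambda\longmapsto\lambda(Z)
\end{equation}
is surjective. The next proposition is a dual and condensed form of the rank computations in \cite[Section~4]{Kina}.

\begin{prop}\label{prop:real}
Suppose that $\lambda(Z)$ has real Fourier coefficients.
\begin{enumerate}
\item If $k$ is even, then $\lambda(x^{w-j}y^j)=\lambda(x^jy^{w-j})$ for $0\le j\le w$, and this number is $0$ for odd $j$.
\item If $k$ is odd, then there is $\eta\in\QQ$ such that $\lambda(f)=\eta\,(f(1,1)+f(1,-1))$ for all $f\in V$.
\end{enumerate}
\end{prop}

\begin{proof}
The series $g$, $h$ and $D$ have real coefficients. Let $\alpha$ and $\beta$ be the coefficientwise imaginary parts of $a$ and $b$. The $L$-values in $a$ and $b$ are positive, so the exponents that occur in $\alpha$ are exactly the odd ones, and those that occur in $\beta$ are exactly the positive even ones. The expressions
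\[
P(n)\ceq\lambda\bigl((\beta(x)-\beta(y))e^{n(x+y)}\bigr),\qquad Q(n)\ceq\lambda\bigl(e^{nx}\alpha(y)\bigr)
\]
are polynomials in $n$. By \eqref{eq:Z}, the hypothesis implies
\[
\sum_{n>0\text{ odd}}\bigl(P(n)+\chi(n)Q(n)\bigr)\ell_n=0.
\]
As $\ell_n=q^n+O(q^{2n})$, every summand vanishes. Thus $P+Q$ and $P-Q$ both have infinitely many zeros, and $P=Q=0$. Put $\mu(f)\ceq\lambda(f(x,y)-f(y,x))$. The coefficients of $n^{w-j}$ in $Q$ and $P$ give, for $0\le j\le w$,
\begin{alignat}{2}
\lambda(x^{w-j}y^j)&=0&\qquad&(j\text{ odd}),\label{eq:lam}\\
\mu(x^j(x+y)^{w-j})&=0&&(j\text{ even}),\label{eq:mu}
\end{alignat}
the case $j=0$ being trivial.

(1) Let $w$ be even. We show that $\mu(x^jy^{w-j})=0$ by descending induction on $j$. For odd $j$ this follows from \eqref{eq:lam}. For even $j$ it follows from \eqref{eq:mu}, because $x^j(x+y)^{w-j}$ is $x^jy^{w-j}$ plus terms of higher degree in $x$.

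(2) Let $w$ be odd, and write the elements of $V$ as $F(x,z)$ with $z=x+y$. By \eqref{eq:mu}, $\mu$ changes sign when $F(x,z)$ is replaced by $F(-x,z)$. By its definition, it also changes sign when $F(x,z)$ is replaced by $F(z-x,z)$. Hence $\mu$ vanishes on every difference $F(x+z,z)-F(x,z)$. For $F=x^jz^{w-j}$ with $1\le j\le w$, this difference has degree exactly $j-1$ in $x$, so the differences span the multiples of $z$ in $V$. Therefore $\mu(f)=2\eta f(1,-1)$ for some $\eta\in\QQ$. For even $j$, \eqref{eq:lam} gives $\lambda(x^{w-j}y^j)=\mu(x^{w-j}y^j)=2\eta$. Together with \eqref{eq:lam}, this is the assertion.
\end{proof}

\section{Proof of Theorem \ref{thm:dim}}\label{sec:dim}

\subsection{Linear independence of the products}

\begin{lem}\label{lem:mod2}
Let $t$ be an indeterminate, and let $C=\sum_{j\ge0}c_j(t)\,x^{2j}/(2j)!$ be the unique power series solution of
\begin{equation}\label{eq:C}
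C''=UC,\qquad U\ceq1+\frac t2(C^2-1),\qquad C(0)=1,\quad C'(0)=0.
\end{equation}
Then $c_j\in\ZZ[t]$, $c_0=c_1=1$, and $c_{j+2}\equiv t\,c_{j+1}+c_j\pmod2$ for all $j\ge0$.
\end{lem}

\begin{proof}
Let $R$ be the set of series $\sum f_nx^n/n!$ with all $f_n\in\ZZ[t]$. It is a ring by the Leibniz rule, and it is stable under differentiation. For $f\in R$ we have $(f^2)'=2ff'\in2R$, and so
\[
f^2\equiv f(0)^2\pmod{2R}.
\]
Since $C''=UC$ and $U'=tCC'$, every derivative of $C$ or $U$ is a polynomial in $C,C',U$ over $\ZZ[t]$. At $x=0$ these three series take the values $1,0,1$. Hence $C,U\in R$, and $C^2\equiv U^2\equiv1$, $(C')^2\equiv0$ modulo $2R$. Differentiating $C''=UC$ twice, we obtain
\[
C''''=tC^2C''+U^2C+3tC(C')^2\equiv tC''+C\pmod{2R}.\qedhere
\]
\end{proof}

\begin{remark}
One has $c_2=1+t$, $c_3=1+11t+t^2$ and $c_4=1+102t+57t^2+t^3$. In Jacobi's notation $C(x)=\operatorname{cn}(ix)$, the square of the modulus being $t/4$. We claim no novelty for the congruence itself. Congruences for the coefficients of the Jacobi functions were studied by Carlitz \cite{Carlitz}, and this one can also be obtained by truncating the Stieltjes--Rogers continued fraction for $\operatorname{cn}$ in the manner of Flajolet \cite{Flajolet}.
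\end{remark}

\begin{prop}\label{prop:indep}
For even $k\ge2$, the products $\tH_r\tH_{k-r}$ with $r$ odd and $1\le r\le k/2$ are linearly independent over $\mathbb{C}$.
\end{prop}

\begin{proof}
Write $k=2n+2$ and $e_j\ceq E^{(2j)}(0)$. By \eqref{eq:E}, $e_j$ is a non-zero constant multiple of $\tH_{2j+1}$, and
\[
e_0=1+4q+O(q^2),\qquad e_1=-1+4q+O(q^2).
\]
Take $\operatorname{Im}\tau$ so large that $e_0e_1\ne0$. The even function $C(x)=e_0^{-1}E(x\sqrt{e_0/e_1})$ has $C(0)=C''(0)=1$. By Lemma~\ref{lem:ode} it therefore satisfies \eqref{eq:C} with
\[
t=-4e_0^3/e_1=4+64q+O(q^2).
\]
Consequently
\[
e_je_{n-j}=e_0^2\,(e_1/e_0)^n\,c_j(t)\,c_{n-j}(t).
\]
The function $t$ of $\tau$ is not constant, so it suffices to prove that the polynomials $c_jc_{n-j}\in\ZZ[t]$ with $0\le j\le n/2$ are linearly independent. We show that they are even independent modulo $2$; their coefficient matrix then has an odd, hence non-zero, maximal minor.

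Map $\ZZ[t]$ to $\mathbb{F}_2[\xi,\xi^{-1}]$ by $t\mapsto\xi+\xi^{-1}$. In this ring
\[
(1+\xi)\,c_j=\xi^j+\xi^{1-j},
\]
because both sides satisfy the recurrence of Lemma~\ref{lem:mod2} and agree for $j=0,1$. Hence
\begin{equation}\label{eq:prod}
(1+\xi)^2c_jc_{n-j}=\xi^n+\xi^{2-n}+\xi^{1+(n-2j)}+\xi^{1-(n-2j)}\qquad(0\le j\le n/2).
\end{equation}
The first two exponents have the parity of $n$, and the last two have the opposite parity. So for $j<n/2$ the monomial $\xi^{1+(n-2j)}$ occurs in the $j$-th expression \eqref{eq:prod} and in no other. A linear relation can therefore involve only $j=n/2$, with $n$ even. But that expression is $\xi^n+\xi^{2-n}\ne0$.
\end{proof}

\subsection{Completion of the proof}
To prove that $\dim_\QQ\DHk=k-1$, we show that the map \eqref{eq:map} is injective.

Let $k$ be odd and $\lambda(Z)=0$. Only the $\ell_n$ with odd $n$ occur in \eqref{eq:Z}, and $\ell_1=q+q^2+\cdots$. Hence the coefficient of $q^2$ in $Z$ minus the coefficient of $q$ comes from $D$ alone, and equals $\frac12e^{x+y}$. It follows that $\lambda((x+y)^w)=0$. In the notation of Proposition~\ref{prop:real}(2) this reads $2^w\eta=0$, so $\lambda=0$.

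Let $k$ be even. If $\lambda(Z)$ has real Fourier coefficients, then Proposition~\ref{prop:real}(1) and \eqref{eq:ZZ} give
\begin{equation}\label{eq:realpart}
\lambda(Z)=\frac12\lambda\bigl(A(x)A(y)\bigr)
=-\frac{4^w}{2}\sum_{\substack{0<r<k\\r\text{ odd}}}\lambda(x^{r-1}y^{k-r-1})\,\tH_r\tH_{k-r},
\end{equation}
and the terms for $r$ and $k-r$ are equal. If $\lambda(Z)=0$, then all the coefficients in this sum vanish by Proposition~\ref{prop:indep}. The other monomials are killed by $\lambda$ by Proposition~\ref{prop:real}(1), so again $\lambda=0$.

Now let $k\ge4$ be even, and let $W$ be the $\QQ$-span of the products $\tH_r\tH_{k-r}$ with $r$ odd. Then $M\DHk\subset W$ by \eqref{eq:realpart}, and $W\subset\DHk$ by \eqref{eq:shuffle}. The elements of $W$ have rational Fourier coefficients by \eqref{eq:E}. Proposition~\ref{prop:indep} gives a basis of $W$ with $[(k-2)/4]+1$ elements. By \eqref{eq:eisen} we may replace its member $\tH_1\tH_{k-1}$ by $\tG_k$, so \eqref{eq:basis} is a basis of $W$ too. For odd $r\ge3$,
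\[
\tH_r=\frac1{(2\pi i)^r}\sum_{m\in\ZZ,\ n\text{ odd}}\frac{\chi(n)}{(4m\tau+n)^r}
\qquad\text{and}\qquad
\tG_k=\frac1{2(2\pi i)^k}\sum_{m\in\ZZ,\ n\text{ odd}}\frac1{(4m\tau+n)^k}
\]
are absolutely convergent Eisenstein series on $\Gamma_0(4)$, with character $\chi$ and trivial character respectively. Thus the forms \eqref{eq:basis} are modular, and $M\DHk=W$.

Acting on these Eisenstein series by $\gamma\in SL_2(\ZZ)$ replaces the vector $(4m,n)$ in the denominator by $(4m,n)\gamma$. As $\tau\to i\infty$, only the vectors with first entry $0$ contribute. Since $n$ is odd, there are none unless $\gamma\in\Gamma_0(4)$. So every element of $W$ vanishes at the cusps inequivalent to $i\infty$, and $S\DHk$ is the kernel of the constant term on $W$. The constant term of $\tG_k$ is $(2\pi i)^{-k}L(\chi_0,k)\ne0$. Hence $M\DHk=\QQ\tG_k\oplus S\DHk$ and $\dim_\QQ S\DHk=[(k-2)/4]$.

The last equality in \eqref{eq:dimS} follows from the standard formulas $\dim S_k(\Gamma_0(4))=k/2-2$ and $\dim S_k(\Gamma_0(2))=[k/4]-1$ for even $k\ge4$ (see \cite[Theorem 3.5.1]{DS}). \qed

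\section{Relations among double \texorpdfstring{$\tT$}{T}-values}\label{sec:rel}

\begin{proof}[Proof of Corollary \ref{cor:T}]
The case $k=2$ is trivial. For even $k\ge4$, the constant term maps $\DHk$ onto $\DTk$ and vanishes on $S\DHk$. The bound now follows from Theorem~\ref{thm:dim}.
\end{proof}

\begin{example}
Since $L(\chi,3)=\pi^3/32$ and $L(\chi_0,6)=\pi^6/960$, the space $S\DHk$ for $k=6$ is spanned by $4\tH_3^2-15\tG_6$. Expanding this form by \eqref{eq:shuffle} and \eqref{eq:eisen} and taking the constant term, we recover the relation of weight $6$ considered in \cite{KTsu,Kina}:
\[
24\,\tT(1,5)+12\,\tT(2,4)+2\,\tT(3,3)-3\,\tT(4,2)-3\,\tT(5,1)=0.
\]
\end{example}

\end{document}
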